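\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Mat{Mat}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\SU{SU}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\adj{adj}
\DeclareMathOperator\diag{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

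\title[Symmetric Matrices over Compact Real Varieties]{Characteristic Polynomials of Symmetric Matrices over Compact Real Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hanselka proved that a monic polynomial over $\R[x]$ with only real roots at every real point is the characteristic polynomial of a symmetric matrix over $\R[x]$. With two or more parameters this fails, even for all powers of the polynomial. We show that compactness of the parameter space restores it. Over a compact real variety of any dimension, a power of every polynomial with real simple roots is the characteristic polynomial of a symmetric matrix, without any additional factor. Over a smooth compact variety the same holds for all polynomials with real roots if and only if the dimension is at most two. Over the two-dimensional torus the square suffices for Hermitian matrices, and this is optimal. As a consequence, the Lax conjecture holds, up to a power and with uniform denominators, for all hyperbolic forms in four variables and for strictly hyperbolic forms in any number of variables. We also determine, up to multiplicity, the dispersion relations of self-adjoint $\Z^2$-periodic operators of finite range.
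\end{abstract}
\maketitle

\section*{Introduction}

Let $A$ be a finitely generated commutative $\R$-algebra and $X=\Hom_\R(A,\R)$ its set of real points. We call $A$ \emph{compact} if $X$ is nonempty and compact in the Euclidean topology. A monic polynomial $f\in A[t]$ is \emph{real rooted} if $f(\xi,t)\in\R[t]$ has only real roots for each $\xi\in X$, and \emph{strictly real rooted} if these roots are also simple. Following \cite{Han}, a square matrix $M$ over $A$ with $f=\det(tI-M)$ is a \emph{spectral representation} of $f$. Powers will always have positive exponent. Our main results are the following two theorems.

\begin{mthm}\label{thm:strict}
Let $A$ be compact and $f\in A[t]$ strictly real rooted. Then some power of $f$ has a symmetric spectral representation over $A$.
\end{mthm}

\begin{mthm}\label{thm:surface}
Let $A$ be a compact regular domain. Every real rooted $f\in A[t]$ has a power with a symmetric spectral representation over $A$ if and only if $\dim A\le 2$.
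\end{mthm}

Our proofs give no bound for the exponent in general. For the torus $\T^2=\{|z|=|w|=1\}$ we can find the best one.

\begin{mthm}\label{thm:torus}
Let $f$ be a real rooted polynomial of degree $n$ over the ring of real-valued trigonometric polynomials on $\T^2$. Then $f^2=\det(tI_{2n}-M)$ for a matrix $M$ over $\C[z^{\pm1},w^{\pm1}]$ that is Hermitian on $\T^2$. The exponent $2$ cannot be replaced by $1$.
\end{mthm}

\subsection*{Earlier Work on Symmetric Spectral Representations}

Characteristic polynomials of symmetric matrices are real rooted, and it is an old problem to decide over which rings some converse holds. Over a field of characteristic different from $2$, a power of every real rooted polynomial has a symmetric spectral representation, by a theorem of Krakowski \cite{Kra}. Over $\R[x]$ no power is needed. This is Hanselka's theorem \cite{Han}, which implies the theorem of Helton and Vinnikov \cite{HV}.

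The results for more general rings say only that $f$ \emph{divides} the characteristic polynomial of a symmetric matrix. Bass, Estes and Guralnick \cite{BEG} proved this for Dedekind domains, and Kummer \cite{KumE} for strictly real rooted polynomials over any ring. The matrices so obtained have extraneous eigenvalues. Theorem~\ref{thm:strict} removes these from Kummer's theorem when $A$ is compact. Theorem~\ref{thm:surface} determines all smooth compact varieties over which Krakowski's theorem holds.

The case $f=t^2-g$ is already instructive. If $X$ is Zariski dense, $A$ is reduced and $M$ is a symmetric spectral representation of a power of $f$, then $M^2=gI$, so $g$ is a sum of squares. Hence Motzkin's polynomial shows that compactness cannot be omitted, even for $A=\R[x,y]$. Moreover, Theorem~\ref{thm:strict} extends Schm\"udgen's Positivstellensatz \cite{Schm} for varieties from degree two to all degrees. In the same way Theorem~\ref{thm:surface} extends Scheiderer's theorem that nonnegative polynomials on smooth compact surfaces are sums of squares \cite{Sch06}. We use the former result but not the latter. The negative half of Theorem~\ref{thm:surface} is the known obstruction to sums of squares from \cite{Sch00}.

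For $\R[x,y]$ itself, Theorem~\ref{thm:torus} yields a two-variable version of Hanselka's theorem, with exponent $2$ and a denominator that is a power of $(1+x^2)(1+y^2)$. See Corollary~\ref{cor:plane}.

\subsection*{Application to Hyperbolic Polynomials}

Let $x=(x_1,\dots,x_\ell)$ and $|x|^2=\sum x_i^2$. A form $h\in\R[x,t]$ that is monic in $t$ is \emph{hyperbolic} if $h(a,t)$ has only real roots for all $a\in\R^\ell$. It is \emph{strictly hyperbolic} if these are simple for $a\ne0$. Lax's conjecture, proved in \cite{HV}, says that for $\ell=2$ one has $h=\det(tI-M(x))$ with $M$ symmetric and linear. For $\ell=3$ there is a hyperbolic quartic no power of which has this form \cite{Bra,KumV}.

There are two ways to weaken the statement. The first is to allow an additional factor. Such a factor exists for strictly hyperbolic forms \cite{KumB}. It can even be chosen so as to preserve the hyperbolicity cone \cite{KN}, which is impossible for general hyperbolic forms \cite{OAI}. The second is to allow denominators. Netzer, Plaumann and Thom \cite{NPT} represented $t^sh$, for square-free $h$ and some $s$, by a symmetric matrix of rational functions that are homogeneous of degree one. Their denominators depend on $h$ and may have real zeros. We show that powers of $|x|^2$ suffice, just as in Reznick's theorem on Hilbert's 17th problem \cite{Rez}.

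\begin{mthm}\label{thm:lax}
Let $h\in\R[x_1,\dots,x_\ell,t]$ be hyperbolic. Suppose that $\ell\le3$ or that $h$ is strictly hyperbolic. Then there are $r\ge1$, $k\ge0$ and a real symmetric matrix $N(x)$ of forms of degree $2k+1$ with
\[
h(x,t)^r=\det\Bigl(tI-\frac{N(x)}{|x|^{2k}}\Bigr).
\]
For every $\ell\ge4$ there is a hyperbolic form without such a representation.
\end{mthm}

These representations are not linear, so they do not describe hyperbolicity cones by linear matrix inequalities.

\subsection*{Application to Periodic Operators}

The Fourier transform turns a translation invariant self-adjoint operator of finite range on $\ell^2(\Z^d,\C^N)$ into a Hermitian matrix of trigonometric polynomials. Its characteristic polynomial is the \emph{dispersion polynomial}, and the zero set of the latter is the \emph{Bloch variety}; see \cite{Kuc,FL}. By Theorem~\ref{thm:torus}, real rootedness is the only restriction on a Bloch variety when $d=2$. By Theorem~\ref{thm:strict}, the same is true for all $d$ as long as distinct bands do not cross. See Corollary~\ref{cor:bloch}.

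\subsection*{Sketch of the Proof}

As in the work of Bender \cite{Ben} and Hanselka, we look for a module over $A[t]/(f)$ that carries an invariant form with an orthonormal basis. Over $\R[x]$ every positive definite unimodular form has such a basis, by Harder's theorem. Over a compact ring this is false, and the underlying module need not even be free.

\medskip
(1)\quad Our replacement for Harder's theorem is Theorem~\ref{thm:tensor}: every positive definite unimodular form acquires an orthonormal basis after \emph{tensoring} with another such form. Adding an orthogonal complement would introduce new eigenvalues, whereas tensoring only repeats the old ones.

\medskip
(2)\quad If $f$ is strictly real rooted, its trace form is positive definite at the real points, but it may degenerate at nonreal ones. We couple it to a form on the dual module by Clifford matrices. The result is unimodular and still positive definite.

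\medskip
(3)\quad If $f$ has multiple roots, we pass to the normalization, which is unramified over real divisors. On a nonreal curve $-1$ is a sum of two squares. This lets us choose a Hermitian lattice of rank two that is self-dual in codimension one. On a regular surface that suffices.

\medskip
(4)\quad On $\T^2$ the tensor factor can be avoided. Spectral factorization in $z$ gives an orthonormal basis with poles in $w$, and an approximation theorem for unitary matrices removes them.

\subsection*{Reader's Guide}
Section~\ref{sec:prelim} collects the results on positivity that we need. Section~\ref{sec:euclid} contains step (1). In Section~\ref{sec:criterion} we derive a criterion for the existence of symmetric spectral representations and prove Theorem~\ref{thm:strict}. Theorems~\ref{thm:surface} and~\ref{thm:torus} are proved in Sections~\ref{sec:surface} and~\ref{sec:torus}. The applications follow in Section~\ref{sec:appl}.

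\section{Preliminaries}\label{sec:prelim}

Throughout, $A$ is a finitely generated commutative $\R$-algebra with set of real points $X$.

\subsection*{Notions from Commutative Algebra}
\begin{enumerate}
\item Projective modules are finitely generated and of constant rank. Their endomorphisms have traces and characteristic polynomials, which can be computed locally.
\item A symmetric or Hermitian form on a projective module is \emph{unimodular} if it induces a bijection from the module to its dual. It is \emph{positive} if it is positive definite on the fiber over every $\xi\in X$.
\item For monic $f\in A[t]$ of degree $n$, the \emph{Hermite matrix} $H$ is the Gram matrix of the trace form of $A[t]/(f)$ in the basis $1,t,\dots,t^{n-1}$. The matrix $C$ of multiplication by $t$ has characteristic polynomial $f$ and satisfies $HC=C^TH$. If $f(\xi,t)$ has only real simple roots, then $H(\xi)$ is positive definite.
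\item For every $s$ there are real symmetric matrices $\Gamma_1,\dots,\Gamma_s$ of some size $m$ that anticommute and satisfy $\Gamma_j^2=I_m$. We call them \emph{Clifford matrices}. They satisfy $(\sum g_j\Gamma_j)^2=(\sum g_j^2)I_m$ for all $g_j\in A$.
\end{enumerate}

\subsection*{Positivity on Compact Varieties}

\begin{thm}[Schm\"udgen \cite{Schm}]\label{thm:schm}
If $A$ is compact, every element of $A$ that is strictly positive on $X$ is a sum of squares in $A$.
\end{thm}

The matrix version is due to Scherer and Hol \cite{SH}. We recall a short proof.

\begin{cor}\label{cor:matrix}
Let $A$ be compact and let $H\in\Sym_mA$ be positive definite on $X$. Then $H=\sum_iv_iv_i^T$ for finitely many $v_i\in A^m$.
\end{cor}
\begin{proof}
Choose $\varepsilon>0$ such that $H-(m+1)\varepsilon I$ is positive definite on $X$. Approximating its continuous square root by the Stone--Weierstrass theorem gives $Q\in\Mat_mA$ with $H=Q^TQ+(m+1)\varepsilon I+E$, where $|E_{ij}|<\varepsilon$ on $X$. Now
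\[
(m+1)\varepsilon I+E=\sum_i(2\varepsilon+E_{ii})e_ie_i^T+\sum_{i<j}\sum_{\pm}\frac{\varepsilon\pm E_{ij}}2(e_i\pm e_j)(e_i\pm e_j)^T,
\]
and Theorem~\ref{thm:schm} applies to all the coefficients.
\end{proof}

We will apply the next result, the representation theorem of Krivine, Kadison and Dubois, to a Grothendieck ring. See \cite[Theorem~5.4.4]{Mar}.

\begin{thm}\label{thm:rep}
Let $G$ be a commutative $\Q$-algebra. Let $G_+\subseteq G$ contain $\Q_{\ge0}$ and be closed under addition and multiplication. Assume that for every $g\in G$ there is an integer $N$ with $N-g\in G_+$. If $g\in G$ satisfies $\varphi(g)>0$ for every ring homomorphism $\varphi\colon G\to\R$ that is nonnegative on $G_+$, then $g\in G_+$.
\end{thm}

\section{Euclidean Modules and Their Tensor Products}\label{sec:euclid}

In this section $A$ is compact. A \emph{Euclidean module} is a projective $A$-module with a positive unimodular symmetric bilinear form. Orthogonal sums, tensor products and exterior powers of Euclidean modules are Euclidean. We write $\one$ for $A$ with the form $(a,b)\mapsto ab$, and $kP$ for the orthogonal sum of $k$ copies of $P$. The symbol $\cong$ denotes isometry. Thus $P\cong N\one$ means that $P$ has an orthonormal basis.

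\begin{thm}\label{thm:tensor}
For every Euclidean module $P$ of positive rank there is a Euclidean module $W$ of positive rank such that $P\otimes W$ has an orthonormal basis.
\end{thm}

The model for this statement is the theorem of Bass that a faithful projective module becomes free after tensoring with another one \cite[Chapter~IX, \S4]{Bass}. The usual proof rests on splitting and cancellation theorems for projective modules. For definite forms we obtain substitutes from positivity. Theorem~\ref{thm:rep} is used in the way Strassen used it for semirings of tensors \cite{Str}.

\begin{lem}\label{lem:summand}
Let $(P,\beta)$ be a Euclidean module of rank $r>0$. For some $N$, the module $P$ is an orthogonal summand of $N\one$, and $\one$ is an orthogonal summand of $NP$.
\end{lem}
\begin{proof}
Write $P\oplus P'=A^m$ and give $P'$ the restriction of the standard form. Its orthogonal sum with $\beta$ is a positive form on $A^m$. Apply Corollary~\ref{cor:matrix} and restrict to $P$. We get linear forms $\lambda_1,\dots,\lambda_N$ on $P$ with
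\[
\beta(v,w)=\sum_i\lambda_i(v)\lambda_i(w).
\]
They embed $P$ isometrically in $N\one$. A unimodular submodule always splits off orthogonally, and its complement is again Euclidean.

By unimodularity, $\lambda_i=\beta(s_i,\cdot)$ for some $s_i\in P$, and then $v=\sum_i\beta(s_i,v)s_i$ for all $v\in P$. Taking traces gives $r=\sum_i\beta(s_i,s_i)$. So $r^{-1/2}(s_1,\dots,s_N)$ is a unit vector in $NP$, and it spans an orthogonal summand.
\end{proof}

\begin{lem}\label{lem:cancel}
Let $P,Q,S$ be Euclidean modules with $P\perp S\cong Q\perp S$ and $\rk P>0$. Then $kP\cong kQ$ for some $k\ge1$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:summand} there is $j\ge1$ such that $S$ is an orthogonal summand of both $jP$ and $jQ$. Adding its complement in $jP$ to the hypothesis gives $P\perp jP\cong Q\perp jP$. Using this $j$ times we find $jP\perp jP\cong jQ\perp jP$. By symmetry, $jQ\perp jQ\cong jP\perp jQ$. Take $k=2j$.
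\end{proof}

The isometry classes of Euclidean modules form a commutative semiring under $\perp$ and $\otimes$. Let $G$ be its Grothendieck ring tensored with $\Q$, and let $[P]\in G$ be the class of $P$. The next proof is the standard argument with exterior powers from $K$-theory.

\begin{lem}\label{lem:rank}
Every ring homomorphism $\varphi$ from $G$ to a field $F$ satisfies $\varphi[P]=\rk P$ for all Euclidean modules $P$.
\end{lem}
\begin{proof}
Put $\lambda_P(u)=\sum_k\varphi[\bigwedge^kP]\,u^k\in F[u]$. This polynomial has constant term $1$ and degree at most $r=\rk P$. The canonical decomposition of $\bigwedge^k(P\perp Q)$ into the modules $\bigwedge^iP\otimes\bigwedge^{k-i}Q$ is an isometry, so $\lambda_{P\perp Q}=\lambda_P\lambda_Q$. Choose $Q$ with $P\perp Q\cong N\one$. Then $\lambda_P\lambda_Q=(1+u)^N$, and the two factors have degrees at most $r$ and $N-r$. Hence $\lambda_P=(1+u)^r$. Compare the coefficients of $u$.
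\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tensor}]
The residue fields of $G$ have characteristic zero. By Lemma~\ref{lem:rank}, the class $[P]$ therefore lies in no maximal ideal, so it is a unit.

Let $G_+$ consist of all $q[V]$ with $q\in\Q_{\ge0}$ and $V$ Euclidean. This set is closed under addition and multiplication, and $G=G_+-G_+$. For each $V$ we have $N-[V]\in G_+$ for some $N$, by Lemma~\ref{lem:summand}. So Theorem~\ref{thm:rep} applies. Every homomorphism $G\to\R$ sends $[P]^{-1}$ to $1/\rk P>0$. Consequently $[P]^{-1}=[V]/m$ for some integer $m\ge1$ and some Euclidean module $V$, necessarily of positive rank.

The equation $[P\otimes V]=m$ in $G$ means that
\[
(P\otimes jV)\perp S\cong jm\one\perp S
\]
for some $j\ge1$ and some Euclidean module $S$. By Lemma~\ref{lem:cancel} there is $k\ge1$ with $P\otimes kjV\cong kjm\one$.
\end{proof}

\section{Symmetrizable Matrices}\label{sec:criterion}

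We keep the assumption that $A$ is compact. A \emph{symmetrizer} of a square matrix $C$ is a symmetric matrix $H$ with $HC=C^TH$. We first show that degeneracy of a symmetrizer at nonreal points is harmless. Clifford matrices were used to represent powers of quadratic polynomials in \cite{NT}.

\begin{lem}\label{lem:clifford}
Let $C\in\Mat_nA$ have a symmetrizer $H\in\Sym_nA$ that is positive definite on $X$. Then a power of $\det(tI-C)$ is the characteristic polynomial of a self-adjoint endomorphism of a Euclidean module.
\end{lem}
\begin{proof}
Choose a real number $c>0$ such that $a=c(\det H)^2$ is greater than $1$ on $X$. Put $H'=c\det(H)\adj(H)$, so that $HH'=H'H=aI_n$. Multiplying $HC=C^TH$ by $\adj(H)$ on both sides shows that $CH'=H'C^T$.

By Theorem~\ref{thm:schm} we can write $a-1=\sum g_j^2$. With Clifford matrices of size $m$, the matrix $\Gamma=\sum g_j\Gamma_j$ is symmetric and $\Gamma^2=(a-1)I_m$. Define
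\[
\widehat H=\begin{pmatrix}H\otimes I_m&I_n\otimes\Gamma\\ I_n\otimes\Gamma&H'\otimes I_m\end{pmatrix},\qquad
\widehat C=\begin{pmatrix}C\otimes I_m&0\\0&C^T\otimes I_m\end{pmatrix}.
\]
Both $\widehat H$ and $\widehat H\widehat C$ are symmetric. The matrix $\widehat H$ is invertible over $A$, with inverse
\[
\begin{pmatrix}H'\otimes I_m&-I_n\otimes\Gamma\\ -I_n\otimes\Gamma&H\otimes I_m\end{pmatrix}.
\]
At a point of $X$, the Schur complement of its upper left block is
\[
\bigl(aH^{-1}-(a-1)H^{-1}\bigr)\otimes I_m=H^{-1}\otimes I_m,
\]
so $\widehat H$ is positive definite there. Thus $\widehat H$ makes $A^{2nm}$ a Euclidean module. The endomorphism $\widehat C$ is self-adjoint and has characteristic polynomial $\det(tI-C)^{2m}$.
\end{proof}

The following criterion holds in every dimension. It separates the problem into the existence of a matrix, with no symmetry required, and a local condition on that matrix at the real points.

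\begin{thm}\label{thm:criterion}
Let $A$ be compact and $f\in A[t]$ monic of positive degree. The following are equivalent.
\begin{enumerate}[(a)]
\item A power of $f$ has a symmetric spectral representation over $A$.
\item A power of $f$ has a spectral representation $C$ over $A$ such that, for each $\xi\in X$, some symmetrizer of $C$ over the completed local ring $\widehat A_\xi$ is positive definite at $\xi$.
\item A power of $f$ is the characteristic polynomial of a self-adjoint endomorphism of a Euclidean module.
\end{enumerate}
\end{thm}
\begin{proof}
For (a)$\Rightarrow$(b) take the identity matrix as symmetrizer.

(b)$\Rightarrow$(c). The symmetrizers of $C$ form the kernel of an $A$-linear map. Since $\widehat A_\xi$ is flat over $A$, those over $\widehat A_\xi$ are generated by those over $A$. So for each $\xi$ there is a symmetrizer over $A$ that is positive definite at $\xi$, and hence near $\xi$. By compactness and a partition of unity, there are symmetrizers $H_1,\dots,H_s$ over $A$ and continuous functions $\psi_i$ such that $\sum\psi_iH_i$ is positive definite on $X$. This remains true if the $\psi_i$ are replaced by close approximations from $A$. Now apply Lemma~\ref{lem:clifford}.

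(c)$\Rightarrow$(a). Let $\mu$ be a self-adjoint endomorphism of $P$ with characteristic polynomial $f^r$. Choose $W$ as in Theorem~\ref{thm:tensor}. The endomorphism $\mu\otimes1$ of $P\otimes W$ is self-adjoint, so its matrix in an orthonormal basis is symmetric. Its characteristic polynomial is $f^{r\cdot\rk W}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
The Hermite matrix of $f$ is positive definite on $X$, and it is a symmetrizer of the matrix of multiplication by $t$ on $A[t]/(f)$. So condition (b) of Theorem~\ref{thm:criterion} holds.
\end{proof}

\section{Self-Dual Lattices on Surfaces}\label{sec:surface}

At a real point where $f$ has a multiple root, multiplication by $t$ on $A[t]/(f)$ is not diagonalizable. We therefore need a different module. For an $\R$-algebra $D$ we write $\widetilde D=D\otimes_\R\C$, with the involution given by complex conjugation.

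\begin{prop}\label{prop:lattice}
Let $A$ be a regular domain with $\dim A\le2$ and $X\ne\emptyset$, and let $f\in A[t]$ be real rooted. Then there is a projective $\widetilde A$-module with a positive unimodular Hermitian form and a self-adjoint endomorphism whose characteristic polynomial is $f^2$.
\end{prop}

The field of fractions $K$ of $A$ is formally real, since $A$ has a regular real point. The monic irreducible factors of $f$ in $K[t]$ lie in $A[t]$ and are real rooted. Taking orthogonal sums, we may thus assume that $f$ is irreducible.

Let $L=K[t]/(f)$ and let $B$ be the integral closure of $A$ in $L$, a finite $A$-module. In what follows $\p$ runs through the primes of height one of $A$, and $\q$ through the primes of $B$ above them. Let $\varpi$ be a uniformizer of the discrete valuation ring $B_\q$. The codifferent of $B_\p|A_\p$, localized at $\q$, has the form $\varpi^{-d(\q)}B_\q$. Only finitely many $d(\q)$ are nonzero.

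The next lemma is the absence of real ramification, as in \cite[Corollary~3.5]{Han}.

\begin{lem}\label{lem:level}
If $d(\q)\ne0$, then $-1$ is a sum of two squares in the residue field $k(\q)$.
\end{lem}
\begin{proof}
Suppose that $k(\p)$ is formally real, and let $R$ be a real closure. The completion of $K$ at $\p$ is isomorphic to $k(\p)((\pi))\subseteq R((\pi))$. By Tarski's transfer principle, the image of $f$ under any homomorphism from $A$ to a real closed field splits into linear factors. So $f$ splits over every real closure of $R((\pi))$. By \cite[Lemma~3.4]{Han}, a monic polynomial with this property splits over $R((\pi))$ itself. Hence the completion of $L$ at $\q$ embeds in $R((\pi))$ over $k(\p)((\pi))$. Its ramification index is therefore $1$. Since the residue characteristic is zero, $d(\q)=0$.

Thus $d(\q)\ne0$ implies that $k(\q)$ is not formally real. It has transcendence degree at most one over $\R$, and in such a field $-1$ is a sum of two squares by Witt's theorem \cite{Witt}.
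\end{proof}

We pass from codimension one to the whole surface by reflexivity, as in the purity theorem for quadratic forms in \cite{CTS}.

\begin{proof}[Proof of Proposition~\ref{prop:lattice}]
On $V=\widetilde L^2$ consider the Hermitian forms
\[
b(v,w)=\overline{v_1}w_1+\overline{v_2}w_2,\qquad \beta=\Tr_{\widetilde L|\widetilde K}\circ\, b.
\]
For a $\widetilde B_\q$-lattice $N\subseteq V$ put $N^\vee=\{v\in V\mid b(v,N)\subseteq\widetilde B_\q\}$. We first choose for each $\q$ a lattice $P(\q)$ with
\begin{equation}\label{eq:dual}
P(\q)=\varpi^{-d(\q)}P(\q)^\vee.
\end{equation}
The lattice $E=\widetilde B_\q^2$ satisfies $E^\vee=E$. If $d(\q)$ is even, take $P(\q)=\varpi^{-d(\q)/2}E$.

If $d(\q)$ is odd, Lemma~\ref{lem:level} gives $\alpha\in k(\q)\otimes_\R\C$ with $\overline\alpha\alpha=-1$. The submodule $U$ of $E/\varpi E$ generated by $(1,\alpha)$ equals its own orthogonal complement. Let $N\subseteq E$ be its preimage. From $\varpi E\subseteq N$ we get $N^\vee\subseteq\varpi^{-1}E$. For $v\in E$, the vector $\varpi^{-1}v$ lies in $N^\vee$ exactly when the class of $v$ is orthogonal to $U$. So $N^\vee=\varpi^{-1}N$, and $P(\q)=\varpi^{-(d(\q)+1)/2}N$ satisfies \eqref{eq:dual}.

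Now put
\[
P(\p)=\bigcap_{\q|\p}P(\q),\qquad P=\bigcap_\p P(\p).
\]
Here $P(\p)$ is the $\widetilde B_\p$-lattice with localizations $P(\q)$. By the definition of the codifferent, $\beta(v,P(\p))\subseteq\widetilde A_\p$ holds exactly when $b(v,P(\q))\subseteq\varpi^{-d(\q)}\widetilde B_\q$ for all $\q|\p$. By \eqref{eq:dual}, this means $v\in P(\p)$.

We have $P(\p)=\widetilde B_\p^2$ for all but finitely many $\p$. Hence $P$ is a finitely generated reflexive $A$-module with $P_\p=P(\p)$ for all $\p$; see \cite[Chapter~VII, \S4.3]{Bou}. Since $\widetilde A=\bigcap_\p\widetilde A_\p$, it follows that
\[
\{v\in V\mid\beta(v,P)\subseteq\widetilde A\}=P.
\]
So $\beta$ is unimodular on $P$. A reflexive module over a regular ring of dimension at most two is projective. Thus $P$ is projective over $A$. It is also projective over $\widetilde A$, being a direct summand of $P\otimes_A\widetilde A$.

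Multiplication by $t$ preserves $P$ and is self-adjoint. Its characteristic polynomial can be computed on the $\widetilde K$-vector space $V$, and it equals $f^2$.

It remains to check positivity. Choose $0\ne s\in A$ such that, after inverting $s$, the discriminant of $f$ is a unit and $P$ coincides with $(\widetilde A[t]/(f))^2$. At a point $\xi\in X$ with $s(\xi)\ne0$, the form $\beta$ is given by two copies of the Hermite matrix, so it is positive definite. Such points are dense in $X$ because $A$ is a regular domain. Therefore $\beta$ is positive semidefinite at every point of $X$. Being unimodular, it is positive definite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
Let $\dim A\le2$ and take $(P,\beta)$ from Proposition~\ref{prop:lattice}. The real part of $\beta$ makes $P$ a Euclidean $A$-module, since taking real parts identifies $\Hom_{\widetilde A}(P,\widetilde A)$ with $\Hom_A(P,A)$. The given endomorphism is self-adjoint for this form, and its characteristic polynomial over $A$ is $f^4$. So condition (c) of Theorem~\ref{thm:criterion} holds.

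Let $\dim A\ge3$. Choose $\xi\in X$ and $x,y,z\in A$ that are part of a regular system of parameters at $\xi$. Motzkin's form
\[
g=x^4y^2+x^2y^4+z^6-3x^2y^2z^2
\]
is nonnegative on $X$, so $t^2-g$ is real rooted. Suppose that $M$ is a symmetric spectral representation of one of its powers. Real symmetric matrices are diagonalizable, so $M^2=gI$ at every point of $X$. As $X$ is Zariski dense, this holds over $A$. Hence $g=\sum_jM_{1j}^2$. The terms of lowest order at $\xi$ then express Motzkin's form as a sum of squares of real forms, which is impossible.
\end{proof}

\section{Hermitian Spectral Representations over the Torus}\label{sec:torus}

Let $T=\C[z^{\pm1},w^{\pm1}]$. We write $*$ for the involution that conjugates coefficients and inverts $z$ and $w$. On matrices it is combined with transposition. A matrix $u$ is \emph{unitary} if $u^*u=I$, and $\SU_N$ denotes the group of unitary matrices of determinant one. In this section the following statement takes the place of Theorem~\ref{thm:tensor}.

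\begin{prop}\label{prop:factor}
If $H=H^*\in\GL_NT$ is positive definite on $\T^2$, then $H=Q^*Q$ for some $Q\in\GL_NT$.
\end{prop}

\subsection*{Factorization with Poles}
We use the matrix Fej\'er--Riesz theorem, see \cite{DR}. It states that an $N\times N$ matrix $\sum_{|k|\le d}H_kz^k$ that is positive definite on the unit circle equals $Q^*Q$, where $Q\in\Mat_N\C[z]$ has degree at most $d$ and is invertible on the closed unit disc. Let $S\subseteq\C(w)$ be the ring of functions without poles on the unit circle.

\begin{lem}\label{lem:poles}
In the situation of Proposition~\ref{prop:factor} there is $g\in\GL_N(S[z^{\pm1}])$ with $H=g^*g$.
\end{lem}
\begin{proof}
Write $H=\sum_{|k|\le d}H_k(w)z^k$ and put $D=(N-1)d$. The determinant of $H$ is a unit of $T$ that is positive on $\T^2$, so it is constant. The block Toeplitz matrix $(H_{j-k})_{0\le j,k\le D}$ is positive definite for $|w|=1$, and hence invertible over $S$. So there is a unique $\Phi\in\Mat_N(S[z])$ of degree at most $D$ such that the coefficients of $1,z,\dots,z^D$ in $H\Phi$ are $I,0,\dots,0$.

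Fix $w_0$ on the unit circle and take a Fej\'er--Riesz factorization $H(z,w_0)=Q^*Q$. The polynomial $\det Q$ is a unit of $\C[z^{\pm1}]$ and is nonzero at $0$, so it is constant. Thus $Q^{-1}$ is a polynomial of degree at most $D$. The matrix $Q^{-1}(Q(0)^*)^{-1}$ solves the linear system defining $\Phi(z,w_0)$, so the two coincide. It follows that $\Phi^*H\Phi$ is positive definite and independent of $z$ at $w=w_0$. Likewise $\det\Phi$ is nonzero and independent of $z$ there.

Since $w_0$ was arbitrary, $\det\Phi$ is a unit of $S$ and $\Phi^*H\Phi\in\Mat_NS$. Clear the denominators of $\Phi^*H\Phi$ by a factor $s^*s$, where $s\in\C[w]$ is a unit of $S$. The Fej\'er--Riesz theorem in $w$ then gives $\Phi^*H\Phi=h^*h$ with $h\in\GL_NS$. Take $g=h\Phi^{-1}$.
\end{proof}

\subsection*{Removing the Poles}
Let $Z$ be a nonempty finite subset of $\{0<|w|<1\}$ and put $Z^*=\{1/\overline a\mid a\in Z\}$. We use the following subrings of $F=\C(w)$:
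\begin{itemize}
\item $\Lambda=\C[w^{\pm1}]$,
\item $\Lambda_Z$, the functions without poles outside $Z\cup Z^*\cup\{0,\infty\}$,
\item $\cO$, the functions without poles on $Z$.
\end{itemize}
Let $\fj\subseteq\cO$ be the ideal of functions vanishing on $Z$. Its powers form a basis of neighborhoods of zero for a ring topology on $F$. For $a\in Z$, the Blaschke factor $b_a=(w-a)/(1-\overline aw)$ lies in $\Lambda_Z$ and satisfies $b_a^*b_a=1$. It has a simple zero at $a$ and no other zero or pole on $Z$.

\begin{lem}\label{lem:dense}
The group $\SU_N\Lambda_Z$ is dense in $\SL_NF$.
\end{lem}
\begin{proof}
Let $c\in\SL_NF$. Multiply $c$ by a product of Blaschke factors so that its entries lie in $\cO$. If the determinant now vanishes at some $a\in Z$, multiply from the left by a constant unitary matrix so that the first row vanishes at $a$, and divide this row by $b_a$. After finitely many such steps we have a unitary matrix $u$ over $\Lambda_Z$ with $uc\in\GL_N\cO$. The determinant of $u$ is a constant times a product of integer powers of the $b_a$. It is also a unit of $\cO$, so it is constant, and we may assume that it is $1$. It therefore suffices to show that
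\[
\SU_N\Lambda\longrightarrow\SL_N(\cO/\fj^m)
\]
is surjective for every $m$.

The target is a connected real Lie group. Let $\mathfrak h$ be the real span of those elements of its Lie algebra whose one-parameter subgroups lie in the image. By the inverse function theorem, it is enough to show that $\mathfrak h$ is the whole Lie algebra.

Let $i\ne j$, $\lambda\in\C$ and $k\in\Z$. Conjugate the one-parameter subgroup of $\SU_N\C$ generated by $\lambda E_{ij}-\overline\lambda E_{ji}$ with the diagonal unitary matrix that has $w^k$ in position $i$ and $1$ elsewhere. This shows that $\mathfrak h$ contains the class of $pE_{ij}-p^*E_{ji}$ for $p=\lambda w^k$, and hence for all $p\in\Lambda$. Since $Z$ and $Z^*$ are disjoint, we can prescribe $p$ modulo $\fj^m$ and at the same time require $p^*\in\fj^m$. So $\mathfrak h$ contains $pE_{ij}$ for every $p\in\cO/\fj^m$. Finally, $\mathfrak h$ is stable under conjugation by $\SU_N\C$, and $E_{ij}+E_{ji}$ is conjugate to $E_{ii}-E_{jj}$. Thus $\mathfrak h$ contains all matrices of trace zero.
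\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:factor}]
Take $g$ from Lemma~\ref{lem:poles} and choose $Z$ such that $g$ has entries in $\Lambda_Z[z^{\pm1}]$. We have $\det g=ez^k$ with $e\in F^\times$. After multiplying the first row of $g$ by integer powers of the $b_a$, which does not change $g^*g$, we may assume that $e\in\cO^\times$. Write $g=g_1\diag(ez^k,1,\dots,1)$ with $\det g_1=1$.

The ring $F[z^{\pm1}]$ is a Euclidean domain, so $g_1$ is a product of matrices $I+\gamma z^lE_{ij}$ with $\gamma\in F$ and $i\ne j$. Hence
\[
g_1=\prod_\nu D_\nu c_\nu D_\nu^{-1},
\]
where $c_\nu\in\SL_NF$ and the $D_\nu$ are diagonal matrices of powers of $z$. By Lemma~\ref{lem:dense} we can choose $u_\nu\in\SU_N\Lambda_Z$ close to $c_\nu$. The matrix $u=\prod_\nu D_\nu u_\nu D_\nu^{-1}$ is unitary. If the approximation is close enough, $u^{-1}g_1$ has entries in $\cO[z^{\pm1}]$. Its determinant is $1$.

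The matrix $Q=u^{-1}g$ thus lies in $\GL_N(\cO[z^{\pm1}])$, has entries in $\Lambda_Z[z^{\pm1}]$, and satisfies $Q^*Q=H$. Its coefficients have no poles on $Z$. Neither do those of $Q^*=HQ^{-1}$, which means that the coefficients of $Q$ have no poles on $Z^*$. So $Q$ has entries in $T$, and it is invertible over $T$ because $H$ is.
\end{proof}

For the rest of the paper we identify $\R^2$ with a dense subset of $\T^2$ by
\[
z=\frac{x-i}{x+i},\qquad w=\frac{y-i}{y+i},
\]
and we put $q=(1+x^2)(1+y^2)$. The real-valued trigonometric polynomials become the fractions $p/q^k$, where $p\in\R[x,y]$ has degree at most $2k$ in each variable.

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
The ring $A$ of real-valued trigonometric polynomials is a regular domain of dimension two with $\widetilde A=T$. Take the module from Proposition~\ref{prop:lattice}. It is free, as is every projective $T$-module \cite{Swan}. By Proposition~\ref{prop:factor} it has an orthonormal basis. In this basis the self-adjoint endomorphism is given by a matrix $M=M^*$ with characteristic polynomial $f^2$.

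For the last assertion let $g=x^4y^2+x^2y^4+1-3x^2y^2$ and $f=t^2-g/q^2$. This polynomial is real rooted over $A$. A Hermitian $2\times2$ matrix with characteristic polynomial $f$ has trace zero, and its determinant exhibits $g$ as a sum of three squares in $\R(x,y)$. Cassels, Ellison and Pfister \cite{CEP} proved that $g$ is not such a sum.
\end{proof}

\section{Uniform Denominators and Periodic Operators}\label{sec:appl}

We now derive the applications announced in the introduction, starting with polynomials in two parameters.

\begin{cor}\label{cor:plane}
Let $f\in\R[x,y][t]$ be real rooted of degree $n$. Then there are $k\ge0$ and a Hermitian matrix $N$ over $\C[x,y]$ such that
\[
f^2=\det\Bigl(tI_{2n}-\frac{N(x,y)}{(1+x^2)^k(1+y^2)^k}\Bigr).
\]
In general neither the square nor the denominator can be omitted.
\end{cor}
\begin{proof}
For large $j$, the coefficients of $q^{-jn}f(x,y,q^jt)$ are trigonometric polynomials. This monic polynomial has only real roots on a dense subset of $\T^2$, hence on all of $\T^2$. Let $M$ represent its square as in Theorem~\ref{thm:torus}. Then $q^jM$ represents $f^2$ and has the required form.

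Let $g$ be Motzkin's polynomial as above. For $f=t^2-g$ the square is needed, because $g$ is not a sum of three squares in $\R(x,y)$. The denominator is needed because $g$ is not a sum of squares in $\R[x,y]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lax}]
By adding variables that do not occur in $h$, we can reduce the case $\ell<3$ to the case $\ell=3$. Apply Theorem~\ref{thm:strict} or Theorem~\ref{thm:surface} to $A=\R[x]/(|x|^2-1)$. We obtain a symmetric polynomial matrix $M(x)$ whose characteristic polynomial is $h(x,t)^r$ on the unit sphere. It remains to make this matrix odd in $x$.

Write $M=M_0+M_1$ with $M_0$ even and $M_1$ odd. Since $h$ is homogeneous, $-M(-x)=M_1-M_0$ also has characteristic polynomial $h^r$ on the sphere. The matrix
\[
\begin{pmatrix}M_1&M_0\\M_0&M_1\end{pmatrix}
\]
is similar to $\diag(M_1+M_0,M_1-M_0)$, so it represents $h^{2r}$ there. Let $\Gamma=\sum x_i\Gamma_i$ with Clifford matrices of size $m$. Then $\Gamma^2=I_m$ on the sphere. Tensor the last matrix with $I_m$ and conjugate by $\diag(I\otimes I_m,I\otimes\Gamma)$. On the sphere the result equals
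\[
\begin{pmatrix}M_1\otimes I_m&M_0\otimes\Gamma\\M_0\otimes\Gamma&M_1\otimes I_m\end{pmatrix}.
\]
This matrix is symmetric and odd, and it represents $h^{2rm}$ on the sphere. Multiplying its homogeneous components by suitable powers of $|x|^2$, we obtain a matrix $N$ of forms of one degree $2k+1$ with the same values on the sphere. By homogeneity, $h^{2rm}=\det(tI-N/|x|^{2k})$ for all $x\ne0$.

For the last assertion, let $h(x_1,x_2,x_3,t)$ be the specialized V\'amos quartic, in coordinates in which it is monic and hyperbolic in $t$. No power of it is the characteristic polynomial of a symmetric matrix of linear forms \cite{Bra,KumV}. Regard it as a form in $x_1,\dots,x_\ell,t$ with $\ell\ge4$, and suppose that $M=N/|x|^{2k}$ represents $h^r$. At the last unit vector, $M$ is symmetric with characteristic polynomial $t^{4r}$, so it vanishes there. Therefore
\[
\lim_{\varepsilon\to0}\varepsilon^{-1}M(\varepsilon x_1,\varepsilon x_2,\varepsilon x_3,0,\dots,0,1)
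\]
exists and is a symmetric matrix of linear forms. For each $\varepsilon\ne0$ the characteristic polynomial is $h^r$, so the same holds in the limit. This is a contradiction.
\end{proof}

\begin{cor}\label{cor:bloch}
Let $f\in\C[z_1^{\pm1},\dots,z_d^{\pm1}][t]$ be monic, with only real roots at every point of $\T^d$.
\begin{enumerate}[(a)]
\item If $d\le2$, then $f^2$ is the dispersion polynomial of a self-adjoint $\Z^d$-periodic operator of finite range.
\item If the roots are simple at every point of $\T^d$, the same holds for some power of $f$, for any $d$.
\end{enumerate}
If $f$ has real coefficients, then after doubling the exponent the operator can be chosen with real matrix entries. It is then the operator of a periodic graph with real edge weights and real potential.
\end{cor}
\begin{proof}
Parts (a) and (b) follow from Theorems~\ref{thm:torus} and~\ref{thm:strict} by the Fourier transform. For $d=1$ one substitutes $w=1$.

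Now let $f$ have real coefficients and let $M=M^*$ represent $f^r$. Write $M=M'+iM''$, where $M'$ and $M''$ are matrices of Laurent polynomials with real coefficients. Then $M'-iM''$ is also a Hermitian representation of $f^r$. The direct sum of the two is conjugate, by a constant unitary matrix, to
\[
\begin{pmatrix}M'&-M''\\M''&M'\end{pmatrix}.\qedhere
\]
\end{proof}

\end{document}
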